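\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\slem}{sl}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}

\begin{document}

\title{On nets in tori and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nets, and more generally pencils with at least three completely reducible fibers, for toric and elliptic arrangements. We prove that such a pencil depends on at most four variables. In four variables it is given by the three-term relation of Weierstrass, by its trigonometric limit, or by one of three variants with complex multiplication. In three variables exactly one pencil has four completely reducible fibers, and it is an elliptic version of the Hesse pencil. In two variables there are at most six such fibers, and six occur only for the lemniscatic sine. Without complex multiplication, more than three occur only for the Jacobi sine and its degenerations.
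\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction.}\label{s1}

A $(p,q)$-net in $\P^2_{\C}$ consists of $p$ members of a pencil of curves of degree $q$ with $q^2$ base points, each of them a union of lines. Two problems guide the subject, and both appear in Urz\'ua's paper \cite{U}. The first is to find the largest possible $p$, and the nets which attain it. For $q\geq 2$ one has $p\leq 4$ \cite{St,Y2}, and the Hesse arrangement was conjectured to be the only $4$-net (a proof is announced in \cite{BK}). The second is to describe the $3$-nets. Urz\'ua did this for $q\leq 6$, and the nets which realize groups are classified in \cite{KNP}. Multiplicities were introduced in \cite{FY}. Pereira and Yuzvinsky \cite{PY} passed to $\P^n$, and showed that three completely reducible fibers already bound the number of variables. Pencils on other varieties, with fibers whose components lie in prescribed classes, are studied in \cite{CL}.

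In this paper we solve the first problem, in every dimension and with arbitrary multiplicities, for the other two standard kinds of arrangements: the toric and the elliptic ones. Here the ambient variety is a torus or an abelian variety, and the hyperplanes are the translates of connected subgroups of codimension one. Such pencils lie behind the main examples in the plane. If the lines of a $3$-net are dual to points of a smooth cubic $E$, as in \cite{Y1}, then its pencil lifts to a pencil of this kind on the abelian surface of ordered collinear triples of $E$. In classical terms, we are asking for the three-term linear relations among products of sines, or of sigma functions, of affine linear forms.

In Section \ref{s2} we give the definitions and the examples. A pencil is called essential if it does not come from a quotient of smaller dimension, and two pencils are equivalent if they agree on the universal covers up to an affine change of variables and a M\"obius transformation. Our result is the following.

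\begin{teo}\label{main}
Let $G$ be a complex algebraic torus or a complex abelian variety of dimension $r\geq 2$. Let $f$ be an essential pencil on $G$ with $p\geq 3$ completely reducible fibers. Then $r\leq 4$, and we have:
\begin{itemize}
\item[(a)] If $r=4$, then $p=3$, and $f$ is equivalent to the cross-ratio of $\varphi(z_1),\ldots,\varphi(z_4)$, where $\varphi$ is one of the functions $\cos$, $\wp$, $\wp'$, $\wp^2$, $\wp^3$ of Example \ref{e1}.
\item[(b)] If $r=3$, then $p\leq 4$. If $p=4$, then $f$ is equivalent to the elliptic Hesse pencil of Example \ref{e2}.
\item[(c)] If $r=2$, and $G$ is not isogenous to the square of an elliptic curve with complex multiplication, then $p\leq 4$. If $p=4$, then $f$ is equivalent to $\sn(x,k)/\sn(y,k)$ for some $k\in\C$.
\item[(d)] If $r=2$, then $p\leq 6$. If $p=6$, then $f$ is equivalent to $\slem(x)/\slem(y)$, where $\slem$ is the lemniscatic sine.
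\end{itemize}
\end{teo}

Part (a) characterizes the three-term relation of Weierstrass and its variants. Part (b) involves an identity for the sigma function of $\Z[\omega]$ which we have not seen in the literature. On tori, the theorem says that $\sin x/\sin y$ is the only essential pencil in two or more variables with more than three completely reducible fibers.

In Section \ref{s3} we bound $r$ in terms of $p$. We put the normal vectors of the hyperplanes in isotropic position, as in Lewis \cite{L}, and compare this with the Welch bound \cite{W} along the base locus. Scaling arguments of this type were used for Sylvester--Gallai configurations by Dvir, Saraf and Wigderson \cite{DSW}. A particular feature of our setting is that two hyperplanes may meet in arbitrarily many components. Their number is governed by the angle between the hyperplanes, and it varies in the favorable direction. In Section \ref{s4} we study the cases of equality, and prove (a) and (b). For $r=2$ this method says nothing, and Section \ref{s5} uses two other arguments. For (c) we take a minimal triangle, in the spirit of Kelly's proof of the Sylvester--Gallai theorem. For (d) we use the inflection points of the fibers, an idea taken from \cite{PY,Y2}, and we solve the differential equation which they impose when $p=6$. We end with two applications.

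We do not answer Urz\'ua's question of which Latin squares are realized in $\P^2$. In our setting, the theorem leaves unclassified the pencils with $p=3$ and $r\leq 3$, and those with $p=4,5$ on surfaces isogenous to the square of an elliptic curve with complex multiplication.

\vspace{0.1cm}
We write $G=V/\Lambda$, where $V$ is a complex vector space of dimension $r$. We put $e=1$ if $G$ is a torus and $e=2$ if $G$ is an abelian variety, so that $\Lambda$ has rank $er$. We also put $\omega=\exp(2\pi\sqrt{-1}/3)$ and $\theta=\omega-\omega^2$.

%----------------------------------------------------------------------
\section{Pencils with completely reducible fibers.}\label{s2}

\begin{defi}
A \underline{hyperplane} of $G$ is a translate of a connected algebraic subgroup of codimension one. When $r=2$, we call it a line.
\end{defi}

The preimage in $V$ of a hyperplane $H$ has the form $\{\ell_H\in c+L_H\}$, where $\ell_H\in V^*$, and $L_H=\ell_H(\Lambda)$ is a discrete subgroup of $\C$ of rank $e$. The \underline{direction} of $H$ is $\C\ell_H$. Two distinct hyperplanes are disjoint if they are parallel, and otherwise they meet in codimension two.

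\begin{defi}
A \underline{pencil} on $G$ is a nonconstant rational function $f$. Its fiber $D_t$ is the divisor of zeros of $f-t$, or of $1/f$ if $t=\infty$. A fiber is \underline{completely reducible} if all its components are hyperplanes. The pencil is \underline{essential} if it is not invariant under any algebraic subgroup of positive dimension. Two pencils are \underline{equivalent} if their pull-backs to the universal covers differ by an affine isomorphism of the source and an automorphism of $\P^1$.
\end{defi}

Every pencil comes from an essential pencil on a quotient of $G$. From now on, $f$ is essential, $r\geq 2$, and $t_1,\ldots,t_p$ are $p\geq 3$ distinct values with completely reducible fibers
$$D_{t_i}=\sum_{H\in\A_i}m_H H.$$
The sets $\A_i$ are the \underline{classes}, and $\A$ is their union. A \underline{base flat} is a component of $H\cap K$, where $H$ and $K$ belong to different classes.

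\begin{lema}\label{l1}
\begin{itemize}
\item[(1)] The forms $\ell_H$, $H\in\A$, span $V^*$. Every class is nonempty, and there is a base flat.
\item[(2)] Let $X$ be a base flat. The sum $m_X$ of the $m_H$ with $X\subset H\in\A_i$ does not depend on $i$. At a general point of $X$, the pencil induces a morphism $\phi_X$ of degree $m_X$ from the projective line of normal directions to $\P^1$. Its fiber over $t_i$ is given by these hyperplanes $H$, with multiplicities $m_H$. If each class has only one hyperplane through $X$, then $m_X=1$.
\item[(3)] Suppose that $f$ and another pencil $g$ on $G$ have the same fibers over $0$, $1$ and $\infty$, and that $D_1$ contains two hyperplanes which are not parallel. Then $f=g$.
\end{itemize}
\end{lema}

\begin{proof}
(1) Let $W$ be the connected algebraic subgroup with Lie algebra $\bigcap\ker\ell_H$. A general coset of $W$ meets no member of $\A$. On it $f$ is a morphism which omits three values, and so it is constant by Picard's theorem. Hence $W=0$.

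If two classes were empty, then a M\"obius transform of $f$ would be a unit, that is, a constant times a character. This is not an essential pencil. So at least two classes are nonempty. If any two hyperplanes in different classes were parallel, all of $\A$ would be parallel. Thus there is a base flat. It lies in every fiber, so no class is empty.

(2) Near a general point of $X$, the fibers have equations $F_i$, any three of which satisfy a linear relation with nonzero coefficients. Each $F_i$ is a unit times a product of linear forms in two coordinates normal to $X$. The initial forms of the $F_i$ have positive degree and are pairwise coprime. Therefore they have the same degree, and they satisfy the same relations as the $F_i$. They define $\phi_X$. In the last case $\phi_X$ is totally ramified over three points, so it has degree one.

(3) The quotient $f/g$ is a constant times a character. It equals $1$ on two hyperplanes which are not parallel, and so it is $1$.
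\end{proof}

\begin{example}[The Weierstrass pencils]\label{e1}
Let $L\subset\C$ be a nonzero discrete subgroup, stable under the group $\mu_m$ of $m$-th roots of unity, $m\geq 2$. Let $\Gamma=L\rtimes\mu_m$, and let $\varphi$ be a coordinate on $\C/\Gamma$. If $L$ has rank one, then $m=2$, and after scaling we take $\varphi=\cos$. If $L$ has rank two, then $m=2,3,4$ or $6$, and we take $\varphi=\wp$, $\wp'$, $\wp^2$ or $\wp^3$ respectively. In the last three cases $L$ is hexagonal, square and hexagonal. With $\varphi_i=\varphi(z_i)$, the function
$$f=\frac{(\varphi_1-\varphi_2)(\varphi_3-\varphi_4)}{(\varphi_1-\varphi_3)(\varphi_2-\varphi_4)}$$
is an essential pencil on $(\C/L)^4$. Its fibers over $0,\infty,1$ are reduced. They consist of the hyperplanes $z_i=\gamma(z_j)$, $\gamma\in\Gamma$, grouped by the three partitions of $\{1,2,3,4\}$ into pairs. For $\varphi=\wp$ this is the classical relation
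$$\sigma(z_1\pm z_2)\sigma(z_3\pm z_4)-\sigma(z_1\pm z_3)\sigma(z_2\pm z_4)+\sigma(z_1\pm z_4)\sigma(z_2\pm z_3)=0,$$
where $\sigma(u\pm v)$ means $\sigma(u+v)\sigma(u-v)$.
\end{example}

\begin{example}[The elliptic Hesse pencil]\label{e2}
We write the twelve lines of the Hesse arrangement as
\begin{equation}\label{hesse}
\theta x,\quad \theta y,\quad \theta z,\quad x+\omega^jy+\omega^kz\qquad (j,k\in\Z/3\Z).
\end{equation}
The first three forms are one class, and the others are grouped by the value of $j+k$. Two forms from different classes lie in a unique quadruple of rank two, which has one form from each class. With this normalization, any three forms of a quadruple satisfy a relation whose coefficients are units of $\Z[\omega]$. By symmetry it is enough to see this for $\theta z$ and $\ell_k=x+y+\omega^kz$, where
\begin{equation}\label{units}
\ell_{k+1}-\ell_{k+2}=\omega^k\,\theta z,\qquad \ell_0+\omega\ell_1+\omega^2\ell_2=0.
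\end{equation}
Let $\sigma$ be the Weierstrass sigma function of $\Z[\omega]$, and put
$$F_\infty=\sigma(\theta x)\sigma(\theta y)\sigma(\theta z),\qquad F_k=\prod_{j=0}^2\sigma(x+\omega^jy+\omega^{k-j}z).$$
We claim that
\begin{equation}\label{identity}
F_1-F_2=F_\infty,\qquad F_0+\omega F_1+\omega^2F_2=0.
\end{equation}

Let $\Lambda_0\subset\C^3$ be the lattice on which all twelve forms take values in $\Z[\omega]$. For $\lambda\in\Z[\omega]$ we have
$$\sigma(u+\lambda)=(-1)^{|\lambda|^2}\exp\Big(\frac{2\pi}{\sqrt3}\,\bar\lambda\Big(u+\frac{\lambda}{2}\Big)\Big)\sigma(u).$$
For each class, the sum of $\ell(v)\overline{\ell(w)}$ over its three forms is $3\langle v,w\rangle$. Hence the four functions have the same factor of automorphy under $\Lambda_0$, and they are sections of one ample line bundle $\mathcal L$ on $\C^3/\Lambda_0$. The scheme $Z=\{F_1=F_2=0\}$ is a generically reduced complete intersection, so it is reduced. If two forms of a quadruple take values in $\Z[\omega]$ at a point, then so do the other two. Thus $F_0$ and $F_\infty$ vanish on $Z$. From the Koszul sequence
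$$0\to\mathcal L^{-1}\to\mathcal O^{2}\to\mathcal I_Z\otimes\mathcal L\to 0$$
and $H^1(\mathcal L^{-1})=0$, they are linear combinations of $F_1$ and $F_2$. The initial forms of $F_k$ and $F_\infty$ at the origin are $x^3+y^3+z^3-3\omega^kxyz$ and $-3\theta xyz$, and this gives the coefficients in (\ref{identity}).

Therefore $F_0/F_\infty$ is an essential pencil on an abelian threefold with four completely reducible fibers.
\end{example}

\begin{example}[Pencils on surfaces]\label{e3}
For $k\in\C$, let $S=\sn(\cdot,k)$ be the odd meromorphic function with
$$S'^2=(1-S^2)(1-k^2S^2),\qquad S'(0)=1.$$
The fibers of $S(x)/S(y)$ over $0$ and $\infty$ are unions of horizontal and vertical lines. Along $S(x)=\pm S(y)$ we have $S'(x)^2=S'(y)^2$, so the fibers over $\pm1$ are unions of lines of slope $\pm 1$. For $k^2=0$ and $k^2=1$ we get $\sin$ and $\tanh$, and the pencil lives on a torus. These two pencils are equivalent, because
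$$\frac{\sin x+\sin y}{\sin x-\sin y}=\frac{\tan\frac{x+y}{2}}{\tan\frac{x-y}{2}}.$$
For the other values of $k$ the function $S$ is elliptic. For $k^2=-1$ it is the lemniscatic sine $\slem$. Then $S'^2=1-S^4$, and the fibers over $\pm\sqrt{-1}$ are completely reducible as well, so $p=6$. For the hexagonal lattice, the fibers of $\wp(x)/\wp(y)$ over $0,\infty,1,\omega,\omega^2$ are completely reducible.
\end{example}

%----------------------------------------------------------------------
\section{A bound for the dimension.}\label{s3}

We scale each $\ell_H$ so that $L_H=\Z$ when $e=1$, and so that $L_H$ has covolume one when $e=2$. Given a Hermitian inner product on $V^*$, let $P_H$ be the orthogonal projection onto $\C\ell_H$, and put
$$c_{HK}=\tr(P_HP_K),\qquad \rho_H=m_H\|\ell_H\|^e,\qquad S_i=\sum_{H\in\A_i}\rho_HP_H.$$
Thus $c_{HK}$ is the squared cosine of the angle between $H$ and $K$.

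We choose the inner product so that $\sum_iS_i$ is a scalar. To do this, start from any inner product and minimize $\sum_H m_H\|g\ell_H\|^e$ over $g\in SL(V^*)$. The minimum exists, because the $\ell_H$ span $V^*$. After changing the inner product, it is attained at $g=1$. The derivative along a traceless Hermitian operator $B$ is $e\sum_i\tr(BS_i)$, and it vanishes for every $B$.

\begin{prop}\label{p1}
Let $\tau=\frac{p-2}{2(p-1)}$. Then $\tau\leq 1/r$. If equality holds, then:
\begin{itemize}
\item[(1)] $c_{HK}=1/r$ whenever $H$ and $K$ are in different classes.
\item[(2)] Each $S_i$ is a scalar.
\item[(3)] Each base flat lies in exactly one hyperplane of each class. The sum of the $p$ corresponding projections is a scalar on the plane spanned by their directions.
\item[(4)] All the multiplicities $m_H$ are $1$.
\end{itemize}
\end{prop}

\begin{proof}
We first count components. Let $H,K\in\A$ be not parallel, and let $\Pi\subset V^*$ be the plane spanned by $\ell_H$ and $\ell_K$. Then $H\cap K$ is a fiber of the surjection $G\to\C/L_H\times\C/L_K$. Its number of components is the index of $(\ell_H,\ell_K)(\Lambda)$ in $L_H\times L_K$. By our scaling, this is the covolume of $(\ell_H,\ell_K)(\Lambda)$ in $\R^2$ when $e=1$, or in $\C^2$ when $e=2$. Another pair spanning $\Pi$ is obtained from $(\ell_H,\ell_K)$ by a matrix $M$, which is real when $e=1$, and the covolume is multiplied by $|\det M|^e$. Hence $H\cap K$ has
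\begin{equation}\label{count}
\nu_\Pi\,\|\ell_H\wedge\ell_K\|^e=\nu_\Pi\,\|\ell_H\|^e\|\ell_K\|^e(1-c_{HK})^{e/2}
\end{equation}
components, where $\nu_\Pi>0$ depends only on $\Pi$.

Now let $X$ be a base flat with conormal plane $\Pi$. By Lemma \ref{l1}, the operators
$$Q_i=\frac1{m_X}\sum_{X\subset H\in\A_i}m_HP_H$$
are positive semidefinite of trace one, and their images lie in $\Pi$. Hence $\tr Q_i^2\leq 1$ and $\tr(\sum_iQ_i)^2\geq p^2/2$. This gives $\sum_{i\neq j}\tr(Q_iQ_j)\geq p(p-1)\tau$, that is,
\begin{equation}\label{local}
\sum_{H,K\supset X}m_Hm_K(c_{HK}-\tau)\geq 0.
\end{equation}
Here and below, $(H,K)$ runs over ordered pairs from different classes.

We divide (\ref{local}) by $\nu_\Pi$ and add over all base flats. By (\ref{count}),
$$\sum_{H,K}\rho_H\rho_K(1-c_{HK})^{e/2}(c_{HK}-\tau)\geq 0.$$
Parallel pairs may be included in this sum, since they contribute zero. For $0\leq c\leq 1$ we have
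$$(1-c)^{e/2}(c-\tau)\leq(1-\tau)^{e/2}(c-\tau),$$
with equality only for $c=\tau$. Therefore $\sum\rho_H\rho_K(c_{HK}-\tau)\geq0$. With $M_i=\tr S_i$, this reads
$$\sum_{i\neq j}\tr(S_iS_j)\geq\tau\sum_{i\neq j}M_iM_j.$$
On the other hand, the traceless parts $S_i^0$ add up to zero, and so
$$\sum_{i\neq j}\tr(S_iS_j)=\frac1r\sum_{i\neq j}M_iM_j-\sum_i\tr(S_i^0)^2.$$
This proves $\tau\leq 1/r$.

If $\tau=1/r$, every inequality above is an equality. We obtain (1) and (2). Also, every $Q_i$ has rank one and $\sum_iQ_i$ is a scalar on $\Pi$, which is (3). By (1) every hyperplane contains a base flat, so (4) follows from Lemma \ref{l1}.
\end{proof}

For $p=3,4,5$ we have $\tau=\frac14,\frac13,\frac38$. Hence $r\leq 4$ always, $r\leq 3$ if $p\geq 4$, and $r=2$ if $p\geq5$. Equality holds in Proposition \ref{p1} for $(r,p)=(4,3)$ and $(3,4)$.

%----------------------------------------------------------------------
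\section{Classification in dimension four, and the Hesse pencil in dimension three.}\label{s4}

In both cases we first find the directions of the hyperplanes, and then their positions.

\vspace{0.3cm}\underline{\textbf{The case $r=4$, $p=3$.}}

By Proposition \ref{p1}, directions from different classes are neither equal nor orthogonal. In particular, a direction determines its class. Let $s_H=1-2P_H$, a reflection of order two of $V^*$.

Let $H,K,K'$ be the three hyperplanes through a base flat with conormal plane $\Pi$. The traceless parts of $P_H,P_K,P_{K'}$ on $\Pi$ are three vectors of the same length with sum zero, in the Euclidean space of traceless Hermitian operators on $\Pi$. Conjugation by $s_H$ fixes the first vector and is $-1$ on its orthogonal complement. So $s_H$ exchanges the directions of $K$ and $K'$.

It follows that, for $H\in\A_1$, the reflection $s_H$ exchanges the set of directions of $\A_2$ with that of $\A_3$. It also preserves the set of directions of $\A_1$. Indeed, each of them is spanned by some $s_K(\ell_{K'})$ with $K\in\A_2$ and $K'\in\A_3$, and its image is spanned by $(s_Hs_Ks_H)(s_H\ell_{K'})$, which is a direction of $\A_2$ reflected in a direction of $\A_3$. The same holds for the other classes.

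Let $W$ be the group generated by the $s_H$. It permutes the directions and the classes, and it maps onto the symmetric group $\mathfrak S_3$. Its generators are all conjugate. The directions span $V^*$, and any two are joined by a chain of non-orthogonal ones. Hence $W$ is irreducible, and an element of $W$ which fixes all the directions is a scalar. Since determinants are $\pm1$, the group $W$ is finite.

By Shephard and Todd \cite{ST} (see also \cite{LT}), the irreducible finite reflection groups of rank four are $\mathfrak S_5$, the monomial groups $G(m,d,4)$ with $m\geq2$ and $d\mid m$, and $G_{28},\ldots,G_{32}$. The abelianization of $W$ has order two. This excludes $G_{28}$, $G_{32}$, and $G(m,d,4)$ with $d<m$. The composition factors of $\mathfrak S_5$, $G_{29}$, $G_{30}$ and $G_{31}$ are among $\Z/2\Z$, $\mathfrak A_5$ and $\mathfrak A_6$, so none of these groups maps onto $\mathfrak S_3$. Thus $W=G(m,m,4)$. Its reflections form one conjugacy class. Therefore, in an orthonormal basis $z_1,\ldots,z_4$ of $V^*$, the directions are exactly those of
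$$z_i-\zeta z_j,\qquad i\neq j,\quad \zeta\in\mu_m.$$
Orthogonal directions are in the same class, so the classes correspond to the three partitions of $\{1,2,3,4\}$ into pairs.

The affine hyperplanes of $V$ which lie over $\A$ now have equations $z_i=\gamma(z_j)$, where $\gamma$ runs over a set $\Gamma_{ij}$ of maps $u\mapsto\zeta u+c$. Clearly $\Gamma_{ji}=\Gamma_{ij}^{-1}$. For distinct $i,j,k$, the intersection of $z_i=\gamma(z_j)$ and $z_j=\gamma'(z_k)$ lies in a hyperplane of the third class, which can only be $z_i=\gamma\gamma'(z_k)$. Hence
$$\Gamma_{ij}\Gamma_{jk}\subset\Gamma_{ik}.$$
For $j=2,3,4$ we replace $z_j$ by $\gamma_j(z_j)$, for some $\gamma_j\in\Gamma_{1j}$. Then every $\Gamma_{ij}$ contains the identity, and so they are all equal to one group $\Gamma$. Its group of translations $L$ is a finite union of cosets of a discrete group of rank $e$, so it is discrete of rank $e$. After a common translation of the $z_i$, we have $\Gamma=L\rtimes\mu_m$.

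Since the multiplicities are $1$, the three fibers of $f$ are those of the pencil in Example \ref{e1}. The forms $z_i-\zeta z_j$ take values in $L$ on both $\Lambda$ and $L^4$, so these two groups of rank $4e$ are commensurable. We apply Lemma \ref{l1}(3) on $V/(\Lambda\cap L^4)$, and we obtain Theorem \ref{main}(a). \qed

\vspace{0.3cm}\underline{\textbf{The case $r=3$, $p=4$.}}

We begin with the usual dimension count for unbiased bases \cite{WF}. Let $U_i$ be the real span of the operators $P_H-\frac13$, $H\in\A_i$. By Proposition \ref{p1}(1), the $U_i$ are mutually orthogonal subspaces of the space of traceless Hermitian operators, which has dimension $8$. By (2), each class contains three independent directions. Their projections are linearly independent, so $\dim U_i\geq2$. Hence $\dim U_i=2$, and these three projections span $U_i\oplus\R$. The operators of rank one in this span are multiples of one of the three. Thus each class has exactly three directions. They are orthogonal, since the identity is a combination of their projections.

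The plane spanned by two directions from different classes contains a direction of every class. It cannot contain two of the same class, because then the squared cosines of a third direction with these two would add up to $1$ instead of $\frac23$. So the twelve directions define a $(4,3)$-net in $\P(V)$. The only such net is the Hesse arrangement \cite[Example 3.1]{U}, and we may assume that the directions are those in (\ref{hesse}).

For each of these twelve forms $\ell$, let $T_\ell$ be the set of $c\in\C$ such that $\{\ell=c\}$ lies over a member of $\A$. It is discrete and infinite. If $\ell''=u\ell+u'\ell'$ is a relation in a quadruple, then $u$ and $u'$ are units of $\Z[\omega]$, and
\begin{equation}\label{sums}
uT_\ell+u'T_{\ell'}\subset T_{\ell''}.
\end{equation}
We choose the origin so that $0\in T_\ell$ for $\ell=\theta y$, $\theta z$ and $x+y+z$. By (\ref{sums}), the same is true for the forms $x+y+\omega^kz$, then for all the $x+\omega^jy+\omega^kz$, and then for $\theta x$. Now (\ref{sums}) and its permutations give $uT_\ell=u'T_{\ell'}=T_{\ell''}$, and they show that this set is closed under addition. By (\ref{units}), the set $T_{\theta z}$ is stable under $-1$ and $\omega$. Hence all the $T_\ell$ are equal to one nonzero discrete $\Z[\omega]$-module, and after scaling they are equal to $\Z[\omega]$.

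In particular $e=2$ and $\Lambda\subset\Lambda_0$, and the four fibers of $f$ are those of Example \ref{e2}. Lemma \ref{l1}(3) gives Theorem \ref{main}(b). \qed

%----------------------------------------------------------------------
\section{Classification on surfaces, and applications.}\label{s5}

In this section $r=2$, so the base flats are points. We use the following remark twice.

\begin{lema}\label{l2}
Let $x,y$ be affine coordinates on $V$ whose axes cover lines of $G$. If all the zeros and poles of $f$ are horizontal or vertical lines, then $f=S(x)/T(y)$.
\end{lema}

\begin{proof}
On a torus, $f$ is a character times a product of powers of binomials, each of which depends only on $x$ or only on $y$. On an abelian surface, $f_x/f$ has no poles on a general vertical elliptic curve, so it depends only on $x$.
\end{proof}

\vspace{0.1cm}\underline{\textbf{Four fibers without complex multiplication.}}

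Let $G$ be as in Theorem \ref{main}(c), and let $p\geq4$. An abelian surface with three distinct directions is isogenous to some $E\times E$, and here $E$ has no complex multiplication. So, for a torus as well as for an abelian surface, we can write $V=V_\R\otimes\C$ in such a way that all the lines of $G$ have real directions.

We put three of the $t_i$ at $0,1,\infty$. Each $\phi_X$ has real zeros and poles, and it takes the value $1$ at a real point. Hence $\phi_X$ is real, and so are all the $t_i$. We take four of them, numbered in their cyclic order on $\P^1(\R)$. By the continuity of $\phi_X$ on $\P^1(\R)$ we have:

\begin{itemize}
\item[$(*)$] At a base point, each open angle between a line of $\A_1$ and a line of $\A_3$ contains a line of $\A_2\cup\A_4$.
\end{itemize}

We claim that $\A_1\cup\A_3$ has only two directions. Otherwise, we take lines of $\A_1$ and $\A_3$ through a base point in $V$, and a line of $\A_1\cup\A_3$ with a third direction, which we move away from that point by $\Lambda$. We obtain a triangle in $V$ with sides in $\A_1\cup\A_3$, not all in the same class. We call such a triangle mixed. The linear relation among its three directions is real, so its vertices lie in a real plane $\Sigma=z_0+\delta V_\R$, with $\delta\in\C^*$. Any line of $\A$ through a point of $\Sigma$ cuts $\Sigma$ in a real line, and only finitely many of them meet a compact set. Hence we may take a mixed triangle in $\Sigma$ which is minimal under inclusion.

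Let $P$ be a vertex where the two sides have different classes. By $(*)$, a line of $\A_2\cup\A_4$ through $P$ meets the opposite side at an interior point $Q$. Then $Q$ is a base point. Say the opposite side belongs to $\A_1$. A line of $\A_3$ passes through $Q$, and it cuts off a smaller mixed triangle. This contradiction proves the claim. In the same way, $\A_2\cup\A_4$ has only two directions.

Thus each of the four classes has exactly one line through each base point, and $m_X=1$. We normalize again so that $(t_1,t_2,t_3)=(0,1,\infty)$. We choose coordinates centered at a base point so that its four lines are
$$x=0,\qquad y=x,\qquad y=0,\qquad x=t_4y,$$
with $t_4$ real. By Lemma \ref{l2}, and because $f=1$ on $y=x$, we have $f=S(x)/S(y)$. The function $S$ is periodic, with a simple zero at $0$.

Let $t\neq0,\infty$ be any of the $p$ values. Then $t$ is real, and $f=t$ on the line $x=ty$, so $S(ty)=tS(y)$. The zeros of $S$ form an infinite discrete set which is stable under $t^{\pm1}$. Hence $t=\pm1$. This shows that $p=4$, that $t_4=-1$, and that $S$ is odd.

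The lines of $\A_2$ have slope $\pm1$. So, for a general value of $S$, the equality $S(x)=S(y)$ implies $S'(x)^2=S'(y)^2$. Now $S$ and $S'$ are rational functions on the smooth completion $C$ of the horizontal subgroup of $G$, and so $S'^2=R(S)$ for a rational function $R$. The vector field $d/dx$ is regular on $C$. Applying it to $S$ and to $1/S$, we see that $R$ is a polynomial of degree at most $4$. It is even and $R(0)\neq0$. It is not constant, because $S$ is periodic. After scaling $S$ and the coordinates, $R=(1-S^2)(1-k^2S^2)$. This proves Theorem \ref{main}(c). \qed

\vspace{0.3cm}\underline{\textbf{Six fibers.}}

By (c), we may assume that $G$ is an abelian surface. Let $p\geq6$. In linear coordinates $x,y$, consider the rational function
$$\K(f)=f_{xx}f_y^2-2f_{xy}f_xf_y+f_{yy}f_x^2.$$
A linear change of coordinates multiplies it by a constant, and $\K(\mu\circ f)=\mu'(f)^3\K(f)$ for a M\"obius transformation $\mu$. On a level curve $y=Y(x)$ it equals $-f_y^3Y''$.

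We have $\K(f)\neq0$. Otherwise the general fiber would be a union of lines. There are only countably many directions, so $f$ would be constant on infinitely many parallel lines, and it would not be essential.

\vspace{0.2cm}\textit{Step 1: a differential equation.} Assume for the moment that all the $t_i$ are finite. Since $\K(f)=-f^6\K(1/f)$, the divisor of poles of $\K(f)$ is at most $6D_\infty$. If $f-t_i$ vanishes to order $m$ along the line $y=0$, then each term of $\K(f)$ vanishes there to order at least $3m-2\geq m$. Therefore $\K(f)/\prod_{i=1}^6(f-t_i)$ is regular on $G$, so it is a nonzero constant. It follows that there is no seventh completely reducible fiber, and that all the multiplicities are $1$. After any M\"obius transformation we have
\begin{equation}\label{pde}
\K(f)=P(f),
\end{equation}
where $P$ is a polynomial whose roots are simple, and are the finite $t_i$.

\vspace{0.2cm}\textit{Step 2: every $m_X$ is $1$.} Let the origin be a base point, and write $\phi=\phi_X$. The pencil is a morphism near the exceptional curve of the blow-up of the origin. Suppose that $\phi$ has a ramification point. We may assume that it is a point $v_0$ of the chart $y=xv$, and that $\phi(v_0)$ is finite. Near it,
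$$f=\phi(v)+x^n\psi(v)+O(x^{n+1}),$$
with $n\geq1$ and $\psi\neq0$ holomorphic; such a term exists because $\K(f)\neq0$. At a general $v$, the level curve is $y=xv-x^{n+1}\psi(v)/\phi'(v)+\cdots$, and $f_y=\phi'(v)/x+\cdots$. Hence
$$\K(f)=n(n+1)\,x^{n-4}\,\psi\,\phi'^2+O(x^{n-3}).$$
By (\ref{pde}), $n=4$ and $20\psi\phi'^2=P(\phi)$. Thus $\phi(v_0)$ is one of the $t_i$. But $\phi$ is unramified over the $t_i$, because the multiplicities are $1$. So $\phi$ is unramified, and $m_X=1$.

\vspace{0.2cm}\textit{Step 3: the expansion along a line.} Let $H\in\A$. We may assume that $H$ is $y=0$ and that it lies in $D_0$. Near a general point of $H$, the curve $f=t$ is a graph
$$y=Y(x,t)=t\,s(x)+t^2w(x)+O(t^3),$$
where $s\neq0$ and $w$ are elliptic functions on $H$. Equation (\ref{pde}) becomes $Y_{xx}=-P(t)Y_t^3$. If $P=a_1t+a_2t^2+\cdots$, then $a_1\neq0$, and
$$s''=-a_1s^3,\qquad w''=-6a_1s^2w-a_2s^3.$$
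The first equation gives $s'^2=a_0-\frac{a_1}2s^4$, and $a_0\neq0$ because $s$ is elliptic and not constant. After scaling $x,y$ and translating $x$, we have $s=\slem$ and $a_1=2$.

The function $w_0=w+\frac{a_2}{10}s$ satisfies $w_0''=-12s^2w_0$, and so does $ss'$. Their Wronskian is a constant $b$. Hence
$$\Big(\frac{w_0}{ss'}\Big)'=\frac{b}{s^2(1-s^4)}=b\Big(\frac{s^3}{2s'}-\frac{s'}{s}\Big)'-\frac{3b}2s^2.$$
The function $\slem^2$ is a constant multiple of a translate of a Weierstrass $\wp$-function. By the Legendre relation its primitive is not elliptic for any lattice. Therefore $b=0$, and $w=\alpha s+\beta ss'$ for some constants $\alpha,\beta$. We replace $f$ by $f/(1-\alpha f)$ and $x$ by $x+\beta y$. Then $w=0$, that is,
\begin{equation}\label{jet}
f=\frac{y}{s(x)}+O(y^3).
\end{equation}

\vspace{0.2cm}\textit{Step 4: the directions.} Every line which is not horizontal meets $H$, and we read its slope from (\ref{jet}).

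Near a point of $H$ which is not a base point, $U=f/y$ is holomorphic, with $U(x,0)=1/s(x)$ and $U_y(x,0)=0$. So the other lines of $D_0$ meet $H$ exactly at the poles of $s$. These poles are simple, and so those lines are vertical. Thus $D_0$ has exactly two directions. Since $H$ was arbitrary, each of the six fibers has exactly two directions.

Near a base point $(x_0,0)$, the function $U=y/f$ is holomorphic by Step 2, with $U(x,0)=s(x)$ and $U_y(x,0)=0$. So the base points on $H$ are the zeros of $s$, and the line of $D_{t_i}$ through $(x_0,0)$ has slope $t_is'(x_0)=\pm t_i$. Both signs occur, since the residues of $1/s$ add up to zero. Hence, for $t_i\neq0,\infty$, the two slopes of $D_{t_i}$ are $\pm t_i$. If some $t_i$ is $\infty$, then the lines of $D_\infty$ are vertical and horizontal.

We have shown that the pair of directions of any of the six fibers is either equal or harmonic to that of $D_0$. Again $H$ was arbitrary, so this is true for any two of the six fibers. The pairs $\{\pm t\}$ and $\{\pm t'\}$ are equal or harmonic only if $t'^4=t^4$. Thus at most four of the $t_i$ differ from $0$ and $\infty$, and so one of them is $\infty$.

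By Lemma \ref{l2} and (\ref{jet}), we have $f=T(y)/\slem(x)$. For $t_i\neq0,\infty$, the line $y=t_ix$ lies in $D_{t_i}$, so $T(t_ix)=t_i\slem(x)$. Therefore $f=t_i\slem(y/t_i)/\slem(x)$, and this proves Theorem \ref{main}(d). \qed

\vspace{0.3cm}\underline{\textbf{Two applications.}}

Let $U$ be the complement of finitely many hyperplanes in a torus $G$. Its first characteristic variety is the set of characters $\chi$ of $\pi_1(U)$ with $H^1(U,\C_\chi)\neq0$. By Arapura \cite{A}, every component of dimension at least three through the trivial character has the form $f^*H^1(C,\C^*)$, for a surjective morphism $f:U\to C$ onto a smooth curve, with connected general fiber.

\begin{cor}
Such a component either comes from a character $G\to\C^*$, or it has dimension three and comes from a pencil equivalent to $\sin x/\sin y$ on a two dimensional quotient of $G$.
\end{cor}

\begin{proof}
Since $U$ is rational, $C$ is $\P^1$ minus $p$ points, and the component has dimension $p-1\geq3$. The fibers over these points are completely reducible. Now $f$ descends to an essential pencil on a quotient torus. If this torus has dimension one, we are in the first case. Otherwise we apply Theorem \ref{main} and Example \ref{e3}.
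\end{proof}

\begin{cor}
Suppose that
$$\sum_{i=1}^3c_i\prod_j\sin(\alpha_{ij}z+\beta_{ij})=0\qquad\text{for all } z\in\C,$$
where the products are finite, $c_i,\alpha_{ij}\in\C^*$ and $\beta_{ij}\in\C$. If the three products have no infinite arithmetic progression of common zeros, then the frequencies $\alpha_{ij}$ span a vector space of dimension at most four over $\Q$.
\end{cor}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_r$ be a basis of the group generated by the $\alpha_{ij}$. The functions $\exp(\sqrt{-1}\,\alpha_kz)$ are algebraically independent, so the identity holds on $(\C^*)^r$. By the hypothesis on the zeros, its three terms have no common factor there. They are therefore completely reducible fibers of a pencil. The pencil is essential, since the directions of these fibers span $V^*$. Hence $r\leq4$.
\end{proof}

The pencil $\wp(x)/\wp(y)$ of Example \ref{e3}, and the restrictions of the elliptic Hesse pencil to abelian surfaces, show that the hypothesis in Theorem \ref{main}(c) is needed. For three fibers, the counterpart of \cite[Question 4.1]{U} remains open.

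\begin{question}
Which essential pencils with three completely reducible fibers, in dimension two or three, are not restrictions of the pencils in Examples \ref{e1} and \ref{e2}, or of their degenerations?
\end{question}

\end{document}
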